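# A short proof of the Cluckers–Miller decay theorem for oscillatory integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers and Miller proved uniform power decay for families of oscillatory integrals with an integrable constructible amplitude and a globally subanalytic phase satisfying the hyperplane condition. We give a short proof of the full theorem. The only geometric inputs are cell decomposition and the classical rectilinearization theorem, without parameters. We use no preparation, integration or decay theorem for constructible functions. The oscillation is handled by one integration by parts.

## 1. Introduction

*Subanalytic* will mean globally subanalytic, that is, definable in $\mathbb R_{\rm an}$. A function on a subanalytic set is *constructible* if it has the form

$$f=P(a_1,\dots,a_r,\log b_1,\dots,\log b_s),\tag{1}$$

where $P$ is a real polynomial, the $a_l$ and $b_l$ are subanalytic, and $b_l>0$. Throughout, $X$ is a subanalytic set, $m,n\ge1$, and $I=(0,1)$.

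**Theorem 1** (Cluckers–Miller [CM16, Theorem 1.2]). *Let $f:X\times\mathbb R^m\to\mathbb R$ be constructible, with $f(x,\cdot)$ integrable for every $x\in X$. Let $\phi:X\times\mathbb R^m\to\mathbb R^n$ be subanalytic. Assume the hyperplane condition: for every $x\in X$, the preimage under $\phi(x,\cdot)$ of every affine hyperplane is a null set. Then there are $p>0$ and a subanalytic $g:X\to(0,\infty)$ such that*

$$\left|\int_{\mathbb R^m}f(x,y)\,e^{iz\cdot\phi(x,y)}\,dy\right|\le g(x)\|z\|^{-p}\qquad(x\in X,\ z\in\mathbb R^n\setminus\{0\}).$$

### Previous work

For smooth compactly supported amplitudes and phases of finite type, power decay is classical [St, Chapter VIII]. To my knowledge, the only published proof of Theorem 1 in full is the original one. It uses:

- a preparation theorem writing a fibrewise integrable constructible function as a sum of integrable terms [CM13, Theorem 1.3], which rests on Lion–Rolin preparation [LR] and on a rectilinearization theorem with parameters [CM13, Theorem 1.5];
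- the stability of constructible functions under integration, and a decay theorem for them [CM11, Theorem 1.3 and Proposition 1.5];
- C. Miller's uniform bound on orders of vanishing [Mi];
- van der Corput estimates of higher order in several rotated coordinate systems, with a factorization of the prepared amplitude in each system.

Later work treats related questions. Basu, Guo, Zhang and Zorin-Kranich [BGZZ] bound oscillatory integrals over a cube, with bounded semialgebraic phase, by volumes of stationary sets. They use stability under integration. Greenblatt [Gr, Corollary 2.1.3] proves a parametric bound in one integration variable for analytic phases and $C^1$ amplitudes. Buggenhout, Stout and Vandebrouck [BSV] control parametric suprema of constructible functions, which is relevant to uniformity in the direction of $z$. They do so by refining the preparation theory of [CM13].

### What is new

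The contribution is a proof of Theorem 1 that uses none of the four items above. We deduce the theorem from a single estimate without oscillation, and prove that estimate directly.

**Proposition 2.** *Let $f:X\times I^m\to\mathbb R$ be constructible, with $f(x,\cdot)$ integrable for every $x\in X$. Let $H:X\times I^m\to[1,\infty)$ be subanalytic. Then there are $\varepsilon>0$ and a subanalytic $g:X\to(0,\infty)$ such that*

$$\int_{I^m}|f(x,y)|\,H(x,y)^\varepsilon\,dy\le g(x)\qquad(x\in X).$$

Three observations replace the earlier machinery.

1. At almost every $n$-tuple of points, the first derivatives of $\phi$ span $\mathbb R^n$. So one weight $H$ on $n$ copies of the domain controls all directions of $z$.
2. An iterated weak $L^q$ norm of a subanalytic family is a subanalytic function of the parameter. It can be used in place of the integral.
3. We may rectilinearize in $(x,y)$ jointly, ignoring the special role of $x$. Fibrewise integrability and Sard's theorem then force all poles to lie over a null set of parameters.

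Some of the underlying ideas are old. The splitting into a good and a bad region is also in [CM16]. Passing to several copies of the domain is in the spirit of the convolution arguments of Ricci and Stein [RS]. Reading integrability from exponents after resolution of singularities is classical; see [At], and [GHS] for a recent use. Proposition 2 is closely related to the openness of Lebesgue classes in [CM13], and I claim novelty only for its proof.

## 2. Tools

**O-minimality.** We use the following standard facts [DM]. Subanalytic functions may take the value $+\infty$ where indicated.

**(O1)** First-order definitions preserve subanalyticity. This covers suprema, infima, derivatives and rational powers.

**(O2)** Finitely many subanalytic sets and functions admit a common finite decomposition into $C^2$ cells on which the functions are $C^2$. A cell of dimension $k$ is subanalytically homeomorphic to $I^k$. A subanalytic subset of $\mathbb R^k$ either contains a ball, or is null and has dimension less than $k$.

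**(O3)** The number of connected components of the sets in a subanalytic family is bounded.

**Rectilinearization.** "Analytic on $[0,1]^d$" means real analytic on a neighbourhood of that cube. A *monomial* is a function $u^\gamma e(u)$ on $I^d$, where $\gamma\in\mathbb Z^d$ and $e$ is analytic and has no zero on $[0,1]^d$.

**(R)** *Given finitely many subanalytic functions $a:I^d\to\mathbb R$, there are finitely many analytic maps $\pi:[0,1]^d\to[0,1]^d$, called charts, with the following properties. The sets $\pi(I^d)$ lie in $I^d$ and cover it up to a null set. The Jacobian determinant of each chart is not identically zero. On $I^d$, each $a\circ\pi$ is either zero or a monomial.*

This is a form of Hironaka's rectilinearization theorem [Hi, BM, Pa]. It involves no parameters, logarithms or integrals. Since formulations vary, the appendix derives this one from two statements in [BM].

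## 3. Proof of Theorem 1, given Proposition 2

Substitute $\frac1{1-y_j}-\frac1{y_j}$ for each $y_j$ and absorb the Jacobian into $f$. This preserves the hypotheses and replaces $\mathbb R^m$ by $I^m$. Write $\partial_j=\partial/\partial y_j$.

Write $f$ as in (1). Let $U$ be the set of $(x,y)$ such that $\phi(x,\cdot)$ and all the $a_l(x,\cdot)$ and $b_l(x,\cdot)$ are $C^2$ near $y$. Then $U$ is subanalytic, and each fibre $U_x$ is open and has full measure in $I^m$.

On $U$, the functions $f$ and $\partial_jf$ are polynomials in subanalytic functions and the $\log b_l$. Since $|\log b|\le b+1/b$, there is a subanalytic $K:U\to[1,\infty)$ with

$$|f|,\quad|\partial_jf|,\quad\|\partial_j^2\phi\|\ \le\ K\qquad(1\le j\le m).$$

For a unit vector $\xi\in\mathbb R^n$, put

$$\rho(x,\xi,y)=\max\left\{K(x,y),\ \frac1{\max_j|\xi\cdot\partial_j\phi(x,y)|}\right\}\in[1,\infty],$$

with $\rho=\infty$ when $(x,y)\notin U$.

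For every $(x,\xi)$, the function $\rho(x,\xi,\cdot)$ is finite almost everywhere. Otherwise, by (O2), the gradient of $\xi\cdot\phi(x,\cdot)$ would vanish on a ball, and $\phi(x,\cdot)$ would map that ball into a hyperplane.

**The region where $\rho$ is large.** Define a subanalytic function on $X\times(I^m)^n$ by

$$H(x,y^1,\dots,y^n)=\sup_{\|\xi\|=1}\ \min_{1\le l\le n}\rho(x,\xi,y^l).$$

We claim that $H(x,\cdot)$ is finite almost everywhere, for each $x$. For $y^1,\dots,y^n\in U_x$, let $V_l$ be the span of the vectors $\partial_j\phi(x,y^\nu)$ with $j\le m$ and $\nu\le l$, and let $V_0=0$.

If $V_{l-1}\ne\mathbb R^n$, choose a unit vector $\xi\perp V_{l-1}$. For almost every $y^l$ we have $\rho(x,\xi,y^l)<\infty$, and then $V_l\ne V_{l-1}$. By Fubini's theorem, $V_n=\mathbb R^n$ for almost every tuple. At such a tuple, $\max_{j,l}|\xi\cdot\partial_j\phi(x,y^l)|$ has a positive minimum on the unit sphere. This proves the claim.

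Redefine $H$ to be $1$ where it is infinite. Apply Proposition 2 to $H$ and the constructible function $f(x,y^1)\cdots f(x,y^n)$, obtaining $\varepsilon$ and $g_0$.

Fix $x$, $\xi$ and $T>0$, and let $B=\{y\in I^m:\rho(x,\xi,y)>T\}$. Since $H>T$ almost everywhere on $B^n$,

$$\left(\int_B|f(x,y)|\,dy\right)^n=\int_{B^n}\prod_{l=1}^n|f(x,y^l)|\,dy^1\cdots dy^n\le g_0(x)\,T^{-\varepsilon}.\tag{2}$$

**The region where $\rho\le T$.** Let $\psi=\xi\cdot\phi(x,\cdot)$ and $\lambda>0$. Partition $I^m\setminus B$ into sets $E_1,\dots,E_m$, according to the least $j$ with $|\partial_j\psi|\ge1/T$. These sets form subanalytic families in $(x,\xi,T)$. By (O3), each line parallel to the $j$th axis meets $E_j$ in at most $N$ intervals or points, with $N$ independent of $x,\xi,T$ and the line.

Let $[a,b]$ be a compact subinterval of one of these intervals, and let primes denote $\partial_j$. Integration by parts gives

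$$i\lambda\int_a^b fe^{i\lambda\psi}\,dy_j=\left[\frac f{\psi'}e^{i\lambda\psi}\right]_a^b-\int_a^b\left(\frac{f'}{\psi'}-\frac{f\psi''}{(\psi')^2}\right)e^{i\lambda\psi}\,dy_j.$$

On $E_j$, each of $1,|f|,|f'|,|\psi''|,1/|\psi'|$ is at most $T$. Also $b-a\le1$. So the right side has modulus at most $3T^2+T^4\le4T^4$. Exhaust each interval by compact subintervals, sum over the intervals, integrate in the other variables, and sum over $j$. Adding the contribution of $B$ from (2), we get

$$\left|\int_{I^m}fe^{i\lambda\psi}\,dy\right|\le g_0(x)^{1/n}\,T^{-\varepsilon/n}+\frac{4mNT^4}{\lambda}\qquad(\lambda,T>0).$$

Given $z\neq0$, take $\lambda=\|z\|$, $\xi=z/\lambda$ and $T=\lambda^{n/(4n+\varepsilon)}$. This proves Theorem 1 with

$$p=\frac{\varepsilon}{4n+\varepsilon},\qquad g=g_0^{1/n}+4mN.\qquad\blacksquare$$

## 4. Proof of Proposition 2

**Lemma 3.** *Let $G:X\times I^m\to[0,\infty]$ be subanalytic, let $q>1$ be rational, and put $q'=q/(q-1)$. There is a subanalytic $W:X\to[0,\infty]$ such that*

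$$(q')^{-m}\,\|G(x,\cdot)\|_{L^1}\le W(x)\le\|G(x,\cdot)\|_{L^q}\qquad(x\in X).$$

*Proof.* Suppose $m=1$. The length $\mu(x,t)$ of $\{y\in I:G(x,y)>t\}$ is subanalytic, because by cell decomposition it is piecewise a finite sum of differences of subanalytic endpoints. Put

$$W(x)=\sup_{t>0}\ t\,\mu(x,t)^{1/q}.$$

Chebyshev's inequality gives $W(x)\le\|G(x,\cdot)\|_{L^q}$. Moreover,

$$\|G(x,\cdot)\|_{L^1}=\int_0^\infty\mu(x,t)\,dt\le\int_0^\infty\min\{1,(W(x)/t)^q\}\,dt=q'\,W(x).$$

For general $m$, apply this to $y_m$, with the other variables as parameters. We obtain a subanalytic $G_1$ on $X\times I^{m-1}$. By Tonelli's theorem, $\|G(x,\cdot)\|_{L^1}\le q'\|G_1(x,\cdot)\|_{L^1}$ and $\|G_1(x,\cdot)\|_{L^q}\le\|G(x,\cdot)\|_{L^q}$. Now iterate. $\blacksquare$

We prove Proposition 2 by induction on $\dim X$. Since $H\ge1$, we may always decrease $\varepsilon$, so the pieces of a finite subanalytic partition of $X$ can be treated separately. By (O2), we may assume $X=I^k$. By induction, it suffices to prove the bound outside a null subanalytic subset of $I^k$. For $k=0$, the space $I^0$ is a point of measure one, so the exceptional set is empty and the same argument starts the induction.

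**Step 1: charts.** Put $d=k+m$. Apply (R) to $H$ and to the functions $a_l,b_l$ in (1). Fix a chart $\pi$. Let $J$ be its Jacobian determinant, and let $\chi:[0,1]^d\to[0,1]^k$ consist of its first $k$ components.

The fibres of $\pi$ on $\{J\ne0\}$ are discrete, so by (O3) they have at most $N_0$ points, for some $N_0$. The change of variables formula with multiplicities gives, for every Borel function $\Phi\ge0$,

$$\int_{\pi(I^d)}\Phi\ \le\ \int_{I^d}(\Phi\circ\pi)\,|J|\ \le\ N_0\int_{I^d}\Phi.\tag{3}$$

The logarithm of a positive monomial is a linear combination of $\log u_1,\dots,\log u_d$ plus a function analytic on $[0,1]^d$. Hence we can write

$$f\circ\pi=u^\gamma\sum_\beta c_\beta(u)(\log u)^\beta,\qquad J=u^\kappa J_1(u).\tag{4}$$

Here $\gamma,\kappa\in\mathbb Z^d$, the sum is over finitely many $\beta\in\mathbb N^d$, $(\log u)^\beta=\prod_j(\log u_j)^{\beta_j}$, and $c_\beta,J_1$ are analytic on $[0,1]^d$.

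If all the $c_\beta$ are identically zero, put $Z_\pi=\emptyset$ and $G_\pi=0$ in what follows; such a chart needs no further argument. Otherwise, let $S_j=\{u\in[0,1]^d:u_j=0\}$. By extracting powers of the $u_j$ in (4), we arrange that for each $j$, both $J_1$ and at least one $c_\beta$ are not identically zero on $S_j$. Put $\alpha=\gamma+\kappa$ and

$$h=(f\circ\pi)\,J=u^\alpha\sum_\beta J_1c_\beta\,(\log u)^\beta.$$

By analyticity, on each $S_j$ some coefficient $J_1c_\beta$ is not identically zero.

**Step 2: the poles lie over a null set.** We claim that the compact set

$$Z_\pi=\bigcup_{j:\ \alpha_j<0}\chi(S_j)$$

is null in $\mathbb R^k$.

First note that the functions $(\log u)^\beta$ are linearly independent over the functions analytic on a closed unit cube. In one variable, each nonzero term $c_l(t)(\log t)^l$ is asymptotic, as $t\to0^+$, to a nonzero multiple of some $t^{n_l}(\log t)^l$. One of these terms dominates all the others, so their sum is not zero. In several variables, apply this to one variable at a time.

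Now suppose, say, that $\alpha_1\le-1$ and that $\chi(S_1)$ is not null. Let $S=\{0\}\times I^{d-1}$. Group the terms of $h$ as

$$h=u^\alpha\sum_l h_l(u)(\log u_1)^l,$$

where the $h_l$ are analytic near $S$. By the independence just proved, applied on $S_1$, some $h_l$ is not identically zero on $S$. Let $\ell$ be the largest such index.

By Sard's theorem, $\chi|_S$ has rank $k$ on a nonempty open subset of $S$. Choose $u^0$ in that subset with $h_\ell(u^0)\ne0$. For $l>\ell$ we have $h_l=O(u_1)$ near $u^0$. Therefore

$$h=u^\alpha(\log u_1)^\ell\,\big(h_\ell(u^0)+o(1)\big)\qquad\text{as }u\to u^0\text{ in }I^d.$$

In particular, $|h|\ge c/u_1$ near $u^0$ in $I^d$, for some $c>0$.

By the rank condition, the functions $u_1$ and $x=\chi(u)$ extend to local coordinates $(u_1,x,v)$ at $u^0$. In these coordinates, choose a small open box $(0,\delta)\times A\times A'$, contained in $I^d$, on which $|h|\ge c/u_1$ and $du$ is comparable to $du_1\,dx\,dv$.

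Every $f(x,\cdot)$ is integrable, so for some $R<\infty$ the set $E=\{x\in A:\|f(x,\cdot)\|_{L^1}\le R\}$ has positive measure. Since $\int_0^\delta du_1/u_1=\infty$, inequality (3) gives

$$\infty=\int_{I^d\cap\chi^{-1}(E)}|h|\ \le\ N_0\int_{E\times I^m}|f|\ \le\ N_0R.$$

This contradiction proves the claim.

**Step 3: a subanalytic majorant.** Let $w=u_1\cdots u_d$. The sum in (4) is $O(w^{-1/8})$ on $I^d$. Since $H\circ\pi$ is a monomial, $(H\circ\pi)^\varepsilon=O(w^{-1/8})$ for small $\varepsilon>0$. Thus, for a suitable constant $C$,

$$(|f|H^\varepsilon)\circ\pi\ \le\ G_\pi:=C\,u^\gamma w^{-1/4}.$$

Choose a rational $q>1$ so close to $1$ that $(q-1)\gamma_j-q/4\ge-1/2$ for all $j$. Then

$$G_\pi^q\,|J|\le C'\,u^\alpha w^{-1/2}.\tag{5}$$

There are finitely many charts, so we can use the same $\varepsilon$ and $q$ for all of them. Define

$$G(x,y)=\inf\{G_\pi(u):\ \pi\text{ a chart},\ u\in I^d,\ \pi(u)=(x,y)\},$$

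with $\inf\emptyset=\infty$. Then $G$ is subanalytic, $|f|H^\varepsilon\le G$ everywhere, and $G\circ\pi\le G_\pi$ for each chart.

By Step 2, $Z=\bigcup_\pi Z_\pi$ is compact and null. Let $L\subset I^k\setminus Z$ be compact. In each chart, the compact set $\chi^{-1}(L)$ misses every $S_j$ with $\alpha_j<0$, so $u^\alpha$ is bounded on it. The charts cover $I^d$ up to a null set, so (3) and (5) give

$$\int_{L\times I^m}G^q\ \le\ \sum_\pi\int_{I^d\cap\chi^{-1}(L)}G_\pi^q\,|J|\ \le\ C_L\int_{I^d}w^{-1/2}\,du\ <\ \infty.$$

Countably many such sets $L$ cover $I^k\setminus Z$. Hence $G(x,\cdot)\in L^q(I^m)$ for almost every $x$.

Let $W$ be the function given by Lemma 3. The set $\{W=\infty\}$ is subanalytic and null. Outside it,

$$\int_{I^m}|f|H^\varepsilon\,dy\le\|G(x,\cdot)\|_{L^1}\le 1+(q')^mW(x),$$

and the right side is finite, positive and subanalytic. This completes the induction, and with it the proofs of Proposition 2 and Theorem 1. $\blacksquare$

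## Appendix. The form (R) of rectilinearization

We use two classical statements from [BM]. All manifolds and maps in them are real analytic.

- **Uniformization** [BM, Theorem 0.1]. A compact subanalytic set of dimension $d$ is the image of a compact manifold of dimension $d$.
- **Normal crossings** [BM, Corollary 4.9]. Let $b$ be an analytic function on a compact manifold $M$, not identically zero on any component. There are a compact manifold $M'$ and a surjection $\sigma:M'\to M$, which is a local isomorphism on a dense open set, such that $b\circ\sigma$ is locally a unit times a product of powers of coordinates.

To obtain (R), cut $I^d$, up to a null set, into open cells on which each given function $a_j$ is continuous and satisfies one of $a_j=0$, $0<|a_j|\le1$, or $|a_j|>1$ throughout. Fix such a cell $\Omega$. Omit the functions of the first kind, replace those of the third kind by their reciprocals, and add the function $a_0=\operatorname{dist}(\cdot,\partial\Omega)$.

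Uniformize the closure of the graph of $(a_j)_j$ over $\Omega$ by a map $(\tau,(\tilde a_j)_j)$ from a compact manifold $M$. Discard the components of $M$ on which $\tau$ nowhere has rank $d$; their images under $\tau$ are null. On the remaining components, $\tau$ is a local isomorphism on a dense open set. Since $\partial\Omega$ is nowhere dense, $\tau^{-1}(\Omega)$ is dense. By continuity, $\tau^{-1}(\Omega)=\{\tilde a_0\ne0\}$, and on this set $\tilde a_j=a_j\circ\tau\neq0$.

Apply the normal crossings statement to $\prod_j\tilde a_j$. By unique factorization of analytic germs, each $\tilde a_j\circ\sigma$ is locally a unit times a product of powers of the same coordinates. Cover $M'$ by finitely many coordinate cubes $[-1,1]^d$ on which this holds. Split each cube into its $2^d$ orthants, and identify each orthant with $[0,1]^d$.

The resulting maps $\pi=\tau\circ\sigma$ are the required charts. They send $I^d$ into $\Omega$, because $\tilde a_0\circ\sigma\ne0$ there. Their Jacobian determinants are not identically zero. The sets $\pi(I^d)$ cover $\Omega$ up to a null set, because the faces of the cubes have null images. Finally, the reciprocal of a monomial is a monomial, so the original functions have the required form.
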